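\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{definition}[example]{Definition}

\def\Sym{{\bf Sym}}
\def\SG{{\mathfrak S}}
\def\K{{\mathbb K}}
\def\N{{\mathbb N}}
\def\tg{\tilde g}
\def\eps{\varepsilon}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Des}{Des}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[Ribbon expansion for Poincar\'e's equation]
{A short proof of the ribbon expansion\\ for Poincar\'e's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Menous, Novelli and Thibon have shown that, once denominators are cleared,
each ribbon coefficient of the solution of the noncommutative Poincar\'e
equation is a $q$-analogue of $n!$ given by an explicit statistic on
permutations. We give a short and self-contained proof of this theorem.
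When noncommutative symmetric functions are written as polynomials in two
letters, each permutation contributes a product of linear factors, and the
theorem follows by removing the last letter of the permutation. The expansion
over Schr\"oder trees and the $q$-hook-length formula, on which the original
proof rests, are obtained as consequences.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A functional equation with generic coefficients often shows more of its
structure when these coefficients are not allowed to commute. Lagrange
inversion is one instance \cite{NTLag}. Another is the linearization of a
formal diffeomorphism
\begin{equation}
\phi(z)=qz\,(1+S_1z+S_2z^2+\cdots),
\end{equation}
which asks for a series $h(z)=\sum_{n\ge0}g_nz^{n+1}$ with $g_0=1$ solving
Poincar\'e's equation $\phi(h(z))=h(qz)$. Menous, Novelli and Thibon
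\cite{MNT} regard the $S_n$ as noncommutative complete functions of an
alphabet $A$, and lift the equation to
\begin{equation}\label{eq:poinc}
g(qA)-g(A)=\sum_{n\ge1}S_n\,g(A)^{n+1},
\end{equation}
where $g(A)=\sum g_n$ and $g(qA)=\sum q^ng_n$. The part of degree $n\ge1$
of \eqref{eq:poinc} expresses $(q^n-1)g_n$ in terms of $g_0,\dots,g_{n-1}$, so
there is exactly one solution. One sets $\tg_n=(q-1)\cdots(q^n-1)\,g_n$.

The main enumerative result of \cite{MNT} is that the coefficients of $\tg_n$
on the ribbon basis lie in $\N[q]$ and, more precisely, that each one is the
generating polynomial of an explicit statistic on $\SG_n$
\cite[Theorem~6.4]{MNT}. This is the theorem to be proved here. The
triduplicial and operadic constructions of that paper will not be discussed.

Positivity alone is derived in \cite[Section~5.1]{MNT} from a quadratic form
of \eqref{eq:poinc}. The statistic is reached there by a separate and longer
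route, which is the only one we know of in the literature. The solution is
first expanded over Schr\"oder trees, with the help of an extra indeterminate
$S_0$. These trees are grouped into Boolean lattices by contracting edges of
binary trees, and the change to the ribbon basis is made by summing over
intervals of these lattices. The outcome is then compared with the
$q$-hook-length formula of Bj\"orner and Wachs \cite{BW}, and finally
translated from trees to permutations.

None of these steps is needed. We substitute $a^{n-1}(a+b)$ for $S_n$, and
attach to each permutation $\sigma$ a product $W(\sigma)$ of $n$ linear forms
in $a$ and $b$, which records its statistic for all $2^{n-1}$ ribbons at once.
The point is that $W$ is multiplicative when $\sigma$ is split into the
letters greater and the letters smaller than its last one. The sum of the
$W(\sigma)$ therefore satisfies the same quadratic recurrence as $\tg_n$.
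The only enumeration required is that of binary words by inversions.

Several ingredients come from earlier work. Writing descent sets as words in
$a,b$ is classical \cite[Section~1.6]{Sta}. An equivalent encoding of ribbons
by Grassmann variables is used by Lascoux, Novelli and Thibon \cite{LNT}, who
study products of linear factors going back to \cite{HLT}. The quadratic
recurrence is equivalent to that of \cite[Section~5.1]{MNT}, and is proved
again below. Matching a quadratic equation with the binary decomposition of
permutations is the method by which Hivert, Novelli and Thibon \cite{HNT}
prove hook-length formulas. What is added here is the weight $W$, which lets
this method give the ribbon expansion directly.

The recurrence is obtained in Section~\ref{sec:ab}, and the theorem is stated
and proved in Section~\ref{sec:rib}. Section~\ref{sec:trees}, which is not
part of the proof, recovers the tree formulas.

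%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations}

The ground field is $\K=\mathbb{C}(q)$. The algebra $\Sym$ of noncommutative
symmetric functions \cite{NCSF1} is freely generated by $S_1,S_2,\dots$, with
$S_n$ of degree $n$. For a composition $I=(i_1,\dots,i_r)$ of $n$, put
$S^I=S_{i_1}\cdots S_{i_r}$ and
$\Des(I)=\{i_1,i_1+i_2,\dots,i_1+\dots+i_{r-1}\}$. The ribbons $R_J$ of
degree $n$ are defined by the unitriangular system
\begin{equation}\label{eq:defR}
S^I=\sum_{\Des(J)\subseteq\Des(I)}R_J .
\end{equation}
The conjugate composition $I^\sim$ is given by
\begin{equation}\label{eq:conj}
\Des(I^\sim)=\{\,n-i\ :\ 1\le i<n,\ i\notin\Des(I)\,\}.
\end{equation}

As in \cite{MNT}, $q_n=q^n-1$ and $(q)_n=q_1\cdots q_n$, so that
$\tg_n=(q)_ng_n$. For a word $w$, $\inv(w)$ is the number of pairs $i<j$ with
$w_i>w_j$. If $\eps$ runs over the words made of $k$ ones and $l$ zeros, one
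has the classical identity
\begin{equation}\label{eq:qbin}
\sum_\eps q^{\inv(\eps)}=\qbin{k+l}{k}:=\frac{(q)_{k+l}}{(q)_k(q)_l}.
\end{equation}
Indeed, both sides are $1$ when $kl=0$, and otherwise both satisfy
$f(k,l)=f(k-1,l)+q^kf(k,l-1)$: on the left, remove the last letter of $\eps$,
and on the right, use $q_{k+l}=q_k+q^kq_l$.

The decreasing tree of a word with distinct letters has the largest letter at
its root, and its two subtrees are the decreasing trees of the factors to the
left and to the right of this letter. By the \emph{shape} of a permutation
$\sigma$ we mean the unlabelled decreasing tree of $\sigma^{-1}$. The
permutations of a given shape form a \emph{sylvester class} \cite{HNTbst}.
Permutations of any finite set of integers are identified with elements of
$\SG_n$ by the increasing relabelling.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Poincar\'e's equation in two letters}\label{sec:ab}

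Let $a,b$ be noncommuting letters of degree $1$, and map $\Sym$ to
$\K\langle a,b\rangle$ by the algebra morphism
\begin{equation}
S_n\longmapsto a^{n-1}(a+b).
\end{equation}
The image of $S^I$ is a product of $n$ factors, equal to $a+b$ in the
positions $\Des(I)\cup\{n\}$ and to $a$ elsewhere. Expanding all of them but
the last and comparing with \eqref{eq:defR} gives
\begin{equation}\label{eq:Rab}
R_I\longmapsto x_1\cdots x_{n-1}\,(a+b),\qquad
x_i=\begin{cases}b&\text{if }i\in\Des(I),\\ a&\text{otherwise.}\end{cases}
\end{equation}
These images are linearly independent, so we may regard $\Sym$ as a
subalgebra of $\K\langle a,b\rangle$.

Write $g=g(A)$. The right-hand side of \eqref{eq:poinc} is now the geometric
series $\delta=\sum_{n\ge1}a^{n-1}(a+b)g^{n+1}$, which satisfies
$\delta=(a+b)g^2+a\delta g$. Since $\delta=g(qA)-g$, this reads
\begin{equation}\label{eq:ric}
g(qA)-g=\bigl(a\,g(qA)+b\,g\bigr)\,g .
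\end{equation}
Taking the part of degree $n\ge1$ and multiplying by $(q)_{n-1}$, we get
\begin{equation}\label{eq:rec}
\tg_n=\sum_{k+l=n-1}\qbin{k+l}{k}(q^ka+b)\,\tg_k\,\tg_l,\qquad \tg_0=1 .
\end{equation}

\begin{note}{\rm
The operator $\Omega$ occurring in the quadratic equation of
\cite[Section~5.1]{MNT} becomes left multiplication by $a$. For $a=1$ and
$b=0$, Equation~\eqref{eq:ric} is a rescaling of the $q$-difference equation
used in \cite{HNT} to count inversions.
}\end{note}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Expansion over permutations}\label{sec:rib}

\subsection{Splitting at the last letter}

Let $\sigma\in\SG_n$, $n\ge1$, have last letter $m$. Let $\sigma^+$ be the
subword formed by the $k=n-m$ letters greater than $m$, and $\sigma^-$ the
subword formed by the $l=m-1$ smaller ones. Let $\eps$ be the word obtained
from $\sigma$ by deleting $m$ and writing $1$ for each greater letter and $0$
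for each smaller one. For fixed $m$, the map
$\sigma\mapsto(\eps,\sigma^+,\sigma^-)$ is a bijection onto the triples made
of a word with $k$ ones and $l$ zeros, an element of $\SG_k$ and an element of
$\SG_l$. Exactly $k$ inversions involve $m$, so
\begin{equation}\label{eq:inv}
\inv(\sigma)=k+\inv(\eps)+\inv(\sigma^+)+\inv(\sigma^-).
\end{equation}

The largest letter of $\sigma^{-1}$ is in position $m$, and the factors on
its two sides list the positions in $\sigma$ of $1,\dots,m-1$ and of
$m+1,\dots,n$. Hence the shape of $\sigma$ has the shapes of $\sigma^-$ and
$\sigma^+$ as its left and right subtrees. Thus the class of $\sigma$ is
obtained by fixing $m$, letting $\sigma^+$ and $\sigma^-$ run over their
classes, and choosing $\eps$ freely. By \eqref{eq:inv} and induction, this
class has a unique element with the fewest inversions, namely
\begin{equation}\label{eq:alpha}
\alpha(\sigma)=\alpha(\sigma^-)\,\alpha(\sigma^+)\,m .
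\end{equation}

For $1\le i\le n$, let $c_i(\sigma)$ be the number of letters of
$\alpha(\sigma)$ which precede and exceed its $i$th letter from the right.
By \eqref{eq:alpha}, the sequence $c(\sigma)=(c_1,\dots,c_n)$ is the
concatenation
\begin{equation}\label{eq:code}
c(\sigma)=\bigl(k,\ c(\sigma^+),\ c(\sigma^-)\bigr).
\end{equation}

\subsection{The ribbon coefficients}

The following statistic is that of \cite[Definition~6.3]{MNT} (see
Note~\ref{note:index} about the numbering of positions).

\begin{definition}\label{def:C}
For $\sigma\in\SG_n$, write
$\alpha=\alpha(\sigma)=\alpha_0\alpha_1\cdots\alpha_{n-1}$. For a composition
$I$ of $n$, put $D=\Des(I^\sim)$ and
\begin{equation}
C_I(\sigma)=q^{\inv(\sigma)-\inv(\alpha)+\inv(\alpha,D)},
\end{equation}
where $\inv(\alpha,D)=\#\{(i,j): i<j,\ \alpha_i>\alpha_j,\ j\in D\}$.
\end{definition}

\begin{theorem}[{\cite[Theorem~6.4]{MNT}}]\label{th:main}
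For all $n\ge1$,
\begin{equation}
\tg_n=\sum_{I\vDash n}\ \sum_{\sigma\in\SG_n}C_I(\sigma)\,R_I .
\end{equation}
In particular, every ribbon coefficient of $\tg_n$ belongs to $\N[q]$ and
takes the value $n!$ at $q=1$.
\end{theorem}

\begin{proof}
With $c_i=c_i(\sigma)$, set
\begin{equation}\label{eq:W}
W(\sigma)=q^{\inv(\sigma)}\,(a+q^{-c_1}b)(a+q^{-c_2}b)\cdots(a+q^{-c_n}b),
\end{equation}
the empty permutation having weight $1$. By \eqref{eq:inv} and
\eqref{eq:code},
\begin{equation}\label{eq:mult}
W(\sigma)=q^{\inv(\eps)}\,(q^ka+b)\,W(\sigma^+)\,W(\sigma^-).
\end{equation}
Summing over $k,\eps,\sigma^+,\sigma^-$ and using \eqref{eq:qbin}, we see
that the sums $\sum_{\sigma\in\SG_n}W(\sigma)$ satisfy the recurrence
\eqref{eq:rec}. Hence
\begin{equation}
\tg_n=\sum_{\sigma\in\SG_n}W(\sigma).
\end{equation}

It remains to read off the coefficients. Since $c_n=0$, the last factor of
\eqref{eq:W} is $a+b$. By \eqref{eq:Rab}, $W(\sigma)$ is then a combination of
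ribbons, in which the coefficient of $R_I$ is $q$ to the power
\begin{equation}
\inv(\sigma)-\sum_{i\in\Des(I)}c_i
=\inv(\sigma)-\inv(\alpha)+\sum_{i<n,\ i\notin\Des(I)}c_i .
\end{equation}
As $c_i$ counts the inversions of $\alpha$ whose second position is $n-i$,
the last sum is $\inv(\alpha,D)$ by \eqref{eq:conj}. The coefficient is
therefore $C_I(\sigma)$, and its exponent is nonnegative because
$\inv(\sigma)\ge\inv(\alpha)$.
\end{proof}

\begin{example}{\rm
For $n=3$, the six weights are
\begin{equation}
\begin{array}{|c|c|c|l|}
\hline
\sigma&\alpha(\sigma)&c(\sigma)&W(\sigma)\\
\hline\hline
123&123&000&(a+b)(a+b)(a+b)\\
213&213&010&(a+b)(qa+b)(a+b)\\
132&132&100&(qa+b)(a+b)(a+b)\\
312&132&100&q\,(qa+b)(a+b)(a+b)\\
231&231&200&(q^2a+b)(a+b)(a+b)\\
321&321&210&(q^2a+b)(qa+b)(a+b)\\
\hline
\end{array}
\end{equation}
Collecting the words $aa$, $ab$, $ba$, $bb$ in front of the last factor gives
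\begin{equation}
\begin{split}
\tg_3={}&(1+2q+2q^2+q^3)R_3+(2+q+3q^2)R_{21}\\
&+(3+3q)R_{12}+(5+q)R_{111},
\end{split}
\end{equation}
in agreement with \cite[Section~3]{MNT}.
}\end{example}

\begin{note}\label{note:index}{\rm
In Definition~\ref{def:C}, positions are numbered from $0$. This convention
is not spelled out in \cite{MNT}, but it is the one followed by the tables
given there for $n=3$ and $n=4$. If positions are numbered from $1$, the
condition $j\in D$ must be read as $j-1\in D$. Otherwise the coefficient of
$R_2$ in $\tg_2$ would come out as $2$ instead of $1+q$.
}\end{note}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hook lengths and Schr\"oder trees}\label{sec:trees}

The two formulas from which the original proof starts can now be read off
from a single product. Let $T$ be a binary tree with $n$ vertices. For a
vertex $v$, let $h_v$ be the size of the subtree rooted at $v$, and $r_v$ the
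size of its right subtree. Summing \eqref{eq:mult} over one sylvester class
gives, by induction,
\begin{equation}\label{eq:tree}
\frac1{(q)_n}\sum_{\sigma\text{ of shape }T}W(\sigma)
=\prod_{v\in T}\frac{q^{r_v}a+b}{q_{h_v}},
\end{equation}
where the vertices are ordered recursively: root, right subtree, left subtree.
For $a=1$ and $b=0$ we have $W(\sigma)=q^{\inv(\sigma)}$, and \eqref{eq:tree}
is the $q$-hook-length formula for binary trees \cite{BW,HNT}.

To expand \eqref{eq:tree} on the $S^I$ instead, write
\begin{equation}
q^{r_v}a+b=(a+b)+q_{r_v}\,a .
\end{equation}
The second term vanishes unless $v$ has a right child, in which case
$q_{r_v}$ cancels the denominator of that child. Record the choice of this
term by marking the edge from $v$ to its right child. A maximal chain
$v_1,\dots,v_i$ ($i\ge1$) of vertices joined by marked edges is consecutive
in the product, and contributes
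\begin{equation}
\frac{a^{i-1}(a+b)}{q_{h_{v_1}}}=\frac{S_i}{q_{h_{v_1}}}.
\end{equation}
Merge each such chain into one vertex, whose children are the $i+1$ subtrees
hanging from the chain, taken in the above order, empty subtrees becoming
leaves. This is a mirror image of the contraction of \cite[Note~4.4]{MNT}.
Since a vertex with $i+1$ children unfolds into a chain in only one way, it
is a bijection from marked binary trees with $n$ vertices to Schr\"oder trees
(plane trees without unary vertices) with $n+1$ leaves. The merged vertex has
$h_{v_1}+1$ leaves below it. Summing over $T$, we obtain
\begin{equation}
g_n=\sum_{t}\ \prod_{u}\frac{S_{d(u)-1}}{q_{\lambda(u)-1}},
\end{equation}
where $t$ runs over these Schr\"oder trees, $u$ runs over the internal
vertices of $t$ in prefix order, $d(u)$ is the number of children of $u$, and
$\lambda(u)$ is the number of leaves below $u$.

This is \cite[Theorem~4.1]{MNT} for $S_0=1$. The version in which $g_0=S_0$
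is a noncommuting indeterminate of degree $0$ follows in the same way. The
derivation of \eqref{eq:ric} does not use the value of $g_0$, and iterating
\eqref{eq:rec} from $\tg_0=S_0$ produces the products \eqref{eq:tree} with a
factor $S_0$ inserted for each empty subtree.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
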